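\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\lb}{\bar\lambda}

\begin{document}

\title[Global convergence to hyperbolic space]{Global convergence of rotationally symmetric normalized Ricci flow to hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normalized Ricci flow of rotationally symmetric metrics on $\bR^n$, $n\ge3$, which have bounded curvature and are bi-Lipschitz to a rotationally symmetric hyperbolic metric. This class contains all rotationally symmetric asymptotically hyperbolic metrics, and no sign condition is placed on the curvature. If there is no minimal hypersphere initially, we prove that the flow exists for all time and converges uniformly to a hyperbolic metric. In general neckpinches can occur, but the flow passes through only finitely many of them by surgery and then converges. The bi-Lipschitz condition is necessary for uniform convergence, and we find the sharp exponential rate.
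\end{abstract}

\maketitle

\section{Introduction}

\noindent Poincar\'e-Einstein metrics are fixed points of the \emph{normalized Ricci flow}
\begin{equation}\label{nrf}
\frac{\partial g}{\partial t}=-2\left(\Ric(g)+(n-1)g\right),
\end{equation}
and one would like to know which initial metrics the flow carries to them. The flow preserves conformal compactness \cite{Bahuaud} and converges under curvature pinching \cite{QSW}, and hyperbolic space attracts its small decaying perturbations \cite{LY,SSS,Bamler}. For large data the first case to understand is that of rotationally symmetric metrics on $\bR^n$,
\begin{equation}\label{metric}
g=ds^2+\psi^2\,g_{\bS^{n-1}} .
\end{equation}
Here $s$ is the distance from the origin. The orbits of the symmetry have radius $\psi$ and mean curvature $(n-1)\psi_s/\psi$, and planes tangent to them have sectional curvature $\lambda=(1-\psi_s^2)/\psi^2$.

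Bahuaud and Woolgar \cite{BW} proved that the flow of an asymptotically hyperbolic metric \eqref{metric} is immortal if $\lambda\le0$ initially, and that it converges to hyperbolic space at some exponential rate if $\lambda<0$ initially. Either condition forces $\psi_s\ge1$. They asked whether a singularity can form when $\lambda$ is somewhere positive but there is no minimal hypersphere. They also raised the possibility that $\lambda<0$ is necessary for convergence, and argued heuristically that thin necks should pinch.

Their theorem was extended to small non-symmetric perturbations of the same data in \cite{BGIM}. Related results are \cite{MX}, where all sectional curvatures are negative, and \cite{Li}, on a boundary value problem starting from constant negative curvature. For the unnormalized flow without minimal hyperspheres, immortality is known for asymptotically flat data \cite{OW}, for data whose curvature decays \cite{DG}, and for data with nonnegative scalar curvature and $\inf\psi_s>0$ \cite{Hsiao}. None of these three classes contains an asymptotically hyperbolic metric.

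In this paper we answer the questions of \cite{BW}, and then treat data which do contain minimal hyperspheres. Throughout, $n\ge3$ and $g_0$ is a smooth, complete, rotationally symmetric metric of bounded curvature on $\bR^n$. We call $g_0$ \emph{asymptotically hyperbolic} if its sectional curvatures tend to $-1$ at infinity. We call it \emph{bi-Lipschitz hyperbolic} if $C^{-1}g_H\le g_0\le Cg_H$ for some constant $C$ and some complete rotationally symmetric metric $g_H$ of curvature $-1$.

Let $K$ be the algebraic curvature tensor of constant curvature $+1$. We say that $g(t)$ \emph{converges to hyperbolic space} if there is a complete metric $g_\infty$ of curvature $-1$ on $\bR^n$ such that, for every $k$ and all large $t$,
\begin{equation}\label{conv}
\sup_{\bR^n}|\Rm+K|+\|g(t)-g_\infty\|_{C^k(\bR^n,g_\infty)}\le C_k\,e^{-2(n-1)t}.
\end{equation}
This convergence is uniform in space and involves no diffeomorphisms.

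\begin{theorem}[Long-time existence and convergence]\label{thmA}
Suppose that $g_0$ has $\psi_s\ge0$ and $\psi\to\infty$ at infinity. Then the normalized Ricci flow of $g_0$ exists for all time. It converges to hyperbolic space if and only if $g_0$ is bi-Lipschitz hyperbolic.
\end{theorem}

By the next remark, every asymptotically hyperbolic $g_0$ without a minimal hypersphere flows to hyperbolic space.

\begin{remark}\label{rem}
Suppose that $\limsup_{s\to\infty}\lambda<0$, as holds when $g_0$ is asymptotically hyperbolic. Then $g_0$ is bi-Lipschitz hyperbolic, and there are $m>0$ and $c_0\in(0,1]$ such that
\begin{equation}\label{outer}
\psi_s\ge\sqrt{c_0(\psi^2-m^2)}\qquad\text{wherever }\psi>m .
\end{equation}
\end{remark}

\begin{proof}[Proof of Remark]
Near infinity, $\psi_s^2=1-\lambda\psi^2$ lies between $1+c_0\psi^2$ and $1+C\psi^2$. Since $\psi$ stays positive, $\psi_s\ge1$ there, and \eqref{outer} follows. Near infinity $\psi$ is therefore a radial coordinate, in which $g_0$ is uniformly equivalent to the hyperbolic metric $(1+\psi^2)^{-1}d\psi^2+\psi^2g_{\bS^{n-1}}$. Extend this coordinate inward to obtain $g_H$.
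\end{proof}

For general data we must allow singularities. At a singular time there is an outermost orbit whose radius has shrunk to zero, and the metric has a smooth limit outside it (Proposition \ref{sing}). A \emph{surgery} cuts this limit along an orbit with $\psi_s>0$, discards the inside, and smoothly attaches a rotationally symmetric ball on which $\psi_s>0$. The radius of the chosen orbit is the \emph{scale} of the surgery, and it can be taken arbitrarily small. A \emph{flow with surgery} is obtained by performing any such surgery at each singular time and restarting \eqref{nrf}. If no singularity forms, it is just the smooth flow. A \emph{neck} is an orbit at which $\psi$ has a positive local minimum.

\begin{theorem}[Arbitrary data]\label{thmB}
Let $g_0$ be bi-Lipschitz hyperbolic.
\begin{enumerate}
\item[(a)] Every flow with surgery starting from $g_0$ has finitely many singular times, is defined for all time, and converges to hyperbolic space. In particular, the smooth flow converges whenever it is immortal.
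\item[(b)] As $t$ increases to a singular time, $g(t)$ has necks whose radii tend to zero.
\item[(c)] For each $n\ge3$ there are smoothly conformally compact, asymptotically hyperbolic $g_0$ for which a singularity does occur.
\end{enumerate}
\end{theorem}

The number of singular times, and the time after which there are no more, can be estimated from the initial metric.

\begin{theorem}[Uniform bounds]\label{thmC}
Consider a flow with surgery starting from a bi-Lipschitz hyperbolic metric $g_0$.
\begin{enumerate}
\item[(a)] The number of singular times is at most half the number of sign changes of $\psi_s$ at $t=0$.
\item[(b)] If $g_0$ has $\psi_s\ge0$ wherever $\psi>m$, then no singular time exceeds
\begin{equation}\label{Tstar}
T_*=\frac1{2(n-1)}\log\left(1+\frac{n-1}{n-2}\,m^2\right).
\end{equation}
\item[(c)] If $g_0$ satisfies \eqref{outer} and all surgeries have scale at most $m$, then $|\Rm+K|\le Ce^{-2(n-1)t}$ for $t\ge T_0$, where $C$ and $T_0$ depend only on $n$, $m$ and $c_0$.
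\end{enumerate}
\end{theorem}

The constants in (c) do not depend on the surgeries, nor on the geometry of $g_0$ in the region $\psi\le m$. Finally, spatial decay of the initial curvature improves the rate.

\begin{theorem}[Sharp rate]\label{thmD}
Let $g_0$ be bi-Lipschitz hyperbolic, with $|\Rm+K|=O(\psi^{-\mu})$ at infinity for some $0\le\mu\le\frac{n-1}2$. Then, along every flow with surgery and for large $t$,
\begin{equation}\label{weighted}
(1+\psi)^{\mu}\left(|\Rm+K|+|g(t)-g_\infty|\right)\le Ce^{-\gamma t},\qquad \gamma=2(n-1)+\mu(n-1-\mu).
\end{equation}
For each such $\mu$ there are data for which \eqref{weighted} fails with any larger $\gamma$.
\end{theorem}

Smoothly conformally compact, asymptotically hyperbolic data satisfy the hypothesis with $\mu=1$, which gives $\gamma=3n-4$. All of our arguments use the symmetry. We do not construct the limit of flows with surgery as the scale tends to zero; for closed rotationally symmetric manifolds this is done in \cite{BHZ}.

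The proofs have three main ingredients. The first is an explicit family of upper barriers for $\lambda$, which rules out singularities in the absence of necks and drives $\lambda$ to $-1$ from positive initial values. The reduction to one equation in the area radius is that of \cite{OW,BW}, and barriers for $\psi_s^2$ as a function of $\psi$ were used in \cite{ACK}. The second is Sturm's theorem, applied to necks in the manner of \cite{AK,DG,BHZ}. The third is a two-point maximum principle of the kind used in \cite{AC}. It shows that a bi-Lipschitz hyperbolic end, which may contain infinitely many necks, becomes uniformly mean convex in finite time.

Section 2 contains the evolution equations and the basic curvature bounds. The barriers are constructed in Section 3. Section 4 analyzes singular times, and Section 5 gives the two-point estimate. The theorems are proved in Section 6.

\subsection{Conventions}
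Rotational symmetry means invariance under $O(n)$. We write $\Box=\partial_t-\Delta_{g(t)}$. Time derivatives are taken at a fixed point of $\bR^n$, except in equations where $x$ is the independent variable. The constant $C$ may change from line to line.

\section{Rotational symmetry}

\subsection{Evolution equations}
By \cite{Shi,CZ} and rescaling, $g_0$ has a unique complete evolution under \eqref{nrf} whose curvature is bounded on compact time intervals. It is rotationally symmetric, and it can be continued as long as the curvature stays bounded. In what follows, a \emph{flow} is such a solution with $\psi\to\infty$ at infinity. If this last condition holds initially, then it holds uniformly on compact time intervals.

Fix a radial coordinate $\rho$, and write $ds=\phi\,d\rho$. Set
\[
u=\psi_s,\qquad v=u/\psi,\qquad x=\psi^2,\qquad z=u^2=1-x\lambda .
\]
The radial sectional curvature is $\kappa=-\psi_{ss}/\psi$. With $R$ the scalar curvature, put
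\[
D=\kappa-\lambda,\qquad \sigma=\frac{R}{n-1}+n=2D+n(\lambda+1).
\]
Then $|\Rm+K|$ is comparable to $|\sigma|+|D|$. The functions $u,x,\lambda,D$ are smooth on $\bR^n$, with $u=1$ and $D=0$ at the origin. Equation \eqref{nrf} reads
\begin{equation}\label{basic}
\psi_t=\psi_{ss}-(n-2)\frac{1-u^2}{\psi}-(n-1)\psi,\qquad \phi_t=-(n-1)(\kappa+1)\phi .
\end{equation}
Using $[\partial_t,\partial_s]=(n-1)(\kappa+1)\partial_s$ and $\Delta=\partial_s^2+(n-1)v\,\partial_s$, we obtain
\begin{align}
\Box x&=-4z-2(n-2)-2(n-1)x,\qquad |\nabla x|^2=4xz,\label{eqx}\\
\Box u&=(2\kappa+(n-2)\lambda)u,\label{equ}\\
\Box v&=(n-1)v(1-v^2)+2(n-2)v/x,\label{eqv}\\
\Box D&=VD,\qquad V:=-2n/x+4(n-1)(\lambda+1)-2(n-1),\label{eqD}\\
\Box\sigma&=-2(n-1)\sigma+\frac{2(n-1)}n\sigma^2+\frac{2(n-2)^2}nD^2.\label{eqs}
\end{align}
Equation \eqref{eqD} is \cite[Lemma 6.2]{BW} written at fixed $\rho$, and is equivalent to \cite[Lemma 3.1]{AK}. Equation \eqref{eqs} is the usual identity $\Box R=2|\Ric|^2+2(n-1)R$. A metric of constant curvature $-c(t)$ evolves by the logistic equation
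\begin{equation}\label{log}
c'=2(n-1)c(1-c).
\end{equation}
Positive solutions of \eqref{log} are monotone and satisfy $c-1=O(e^{-2(n-1)t})$.

\subsection{Maximum principles}

\begin{lemma}\label{mp}
Let $U$ be $\bR^n$ or an exterior region $\{\rho\ge\rho_0\}$. Let $g(t)$ be a rotationally symmetric solution of \eqref{nrf} on $U\times[t_0,t_1]$ with bounded curvature and $\psi\to\infty$. Let $w:U\times[t_0,t_1]\to[-\infty,\infty)$ be continuous, bounded above, and smooth where positive.
\begin{enumerate}
\item[(a)] If $\Box w\le C(|\nabla w|+w)$ where $w>0$, and $w\le0$ on the parabolic boundary, then $w\le0$.
\item[(b)] Suppose that $\Box w\le C(|\nabla w|+w)+o(1)$ as $\rho\to\infty$ where $w>0$, uniformly in $t$. If $\limsup_{\rho\to\infty}w(\cdot,t_0)\le0$, then $\limsup_{\rho\to\infty}\sup_tw\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=1+x$. Since $z\le C\eta$, \eqref{eqx} gives $|\Box\eta^{\pm1}|+|\nabla\eta^{\pm1}|\le C\eta^{\pm1}$. For a large fixed $\Gamma$, compare $w$ with $e^{\Gamma(t-t_0)}(\epsilon+\Theta\eta^{-1}+\delta\eta)$, and let $\delta\searrow0$. In (a) take $\epsilon=\Theta=0$. In (b) work on an exterior region where the error term and $w(\cdot,t_0)$ are less than $\epsilon$, and choose $\Theta$ so that the comparison holds on its boundary. Then let $\rho\to\infty$ and $\epsilon\searrow0$.
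\end{proof}

We use Sturm's theorem in the following form \cite{Angenent,Matano}. Let $w$ be a smooth solution of $w_t=aw_{\rho\rho}+bw_\rho+cw$ on $[\rho_a,\rho_b]\times[t_0,t_1]$, with smooth coefficients and $a>0$, and suppose that $w\ne0$ on the two lateral sides. Then $w(\cdot,t)$ has finitely many zeros for $t>t_0$, and its number of sign changes is nonincreasing on $[t_0,t_1]$.

The function $u$ is positive near the origin and at arbitrarily distant orbits. Hence, by \eqref{equ}, its zeros are isolated at every time after the start of a flow.

\subsection{Curvature bounds}

\begin{lemma}\label{curv}
Let $g(t)$, $t\in[t_0,T)$, be a flow.
\begin{enumerate}
\item[(a)] $\sigma$ is bounded below, and $\sigma\ge-n/(e^{2(n-1)(t-t_0)}-1)$.
\item[(b)] If $T<\infty$, then $|\Rm|\le C(1+1/x)$.
\item[(c)] If $\lambda\le\lambda_0$ and $\tau>0$, then $|\Rm|\le C(n,\lambda_0,\tau)$ for $t\ge t_0+\tau$.
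\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use \eqref{eqs} to compare $\sigma$ with $n(1-c)$, where $c$ solves \eqref{log} and $c(t_0)$ is large.

For (b), equations \eqref{eqx} and \eqref{eqD} give
\begin{equation}\label{super}
(\Box-V)\,x^{-1}=4(n-2)z/x^2\ge0 .
\end{equation}
Since $\lambda\le1/x$, we also have $V\le2(n-1)(1+1/x)$. Hence $e^{2(n-1)t}(1+1/x)$ is a supersolution of \eqref{eqD}. On compact time intervals $V$ is bounded above, so Lemma \ref{mp} gives $|D|\le C(1+1/x)$. Now use $\lambda\le1/x$, the identity $n(\lambda+1)=\sigma-2D$, and (a).

For (c), consider times $t\ge t_1:=t_0+\tau/2$. There $-C\le\sigma\le2D+C$ and $V\le C$, with $C=C(n,\lambda_0,\tau)$. The function $G=4D-\sigma$ therefore satisfies $2D-C\le G\le4D+C$. Where $G$ exceeds a large constant $C_1$, we have $D\ge G/5$ and
\[
\Box G\le CD+C-\frac{2(n-2)^2}nD^2\le-\epsilon G^2,\qquad \epsilon=\epsilon(n)>0 .
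\]
By Lemma \ref{mp}, $G\le C_1+(\epsilon(t-t_1))^{-1}$. So $D$ is bounded above for $t\ge t_0+\tau$, and then $-C\le\sigma\le2D+C$ bounds $|\sigma|$ and $|D|$.
\end{proof}

\section{Evolution of $\lambda$}

\subsection{A comparison principle}
Near a point where $u\ne0$ we can use $(x,t)$ as independent variables. This includes the origin, because smooth radial functions are smooth functions of $x$ up to $x=0$. In these variables $\kappa=-z_x$ and $D=x\lambda_x$, and \eqref{basic} and \eqref{equ} give
\[
z_t=4xzz_{xx}-2xz_x^2+2(n-2)\left(z_x+\frac{z(1-z)}x\right)+2(n-1)xz_x .
\]
Substituting $z=1-x\lambda$, we obtain the following form of \cite[(5.7)]{BW}:
\begin{equation}\label{eql}
\lambda_t=P[\lambda]:=4xz\lambda_{xx}+2\big(n+2z+(n-1)x\big)\lambda_x+2x^2\lambda_x^2+2(n-1)\lambda(\lambda+1).
\end{equation}
Our barriers have the form
\begin{equation}\label{bar}
\lb=-c(t)+\frac{q(t)}{x+\beta(t)},\qquad c\ge0,\quad q>0,\quad\beta\ge0 ,
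\end{equation}
with $\lb=+\infty$ when $x=\beta=0$. Put $\bar z=1-x\lb$. We call $\lb$ a \emph{supersolution} if $\lb_t\ge P[\lb]$ wherever $\bar z>0$, where $P[\lb]$ is formed using $\bar z$.

\begin{lemma}\label{comp}
Let $g(t)$, $t\in[t_0,t_1]$, be a flow, let $U$ be $\bR^n$ or a ball $\{\rho\le\rho_1\}$, and let $\lb$ be a supersolution. Suppose that for $t>t_0$ we have $u\ne0$ at all points of $U$ where $\bar z>0$. If $\lambda\le\lb$ on the parabolic boundary of $U\times[t_0,t_1]$, then $\lambda\le\lb$ throughout.
\end{lemma}

\begin{proof}
Let $w=\lambda-\lb$. At a point where $w>0$ we have $\bar z=z+xw>0$, so \eqref{eql} applies. At such points $q/(x+\beta)<\lambda+c$ is bounded, and hence so are $\lb$, $x\lb_x$ and $x^2\lb_{xx}$. Subtraction gives
\[
w_t\le4xzw_{xx}+Bw_x+Cw,\qquad B=2\big(n+2z+(n-1)x\big)+2x^2(\lambda_x+\lb_x).
\]
Since $x\lambda_x=D$ is bounded, $|B|\le C(1+x)$. At the origin $B=2(n+2)>0$.

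Suppose that $w$ first reaches $\delta e^{\Gamma t}(1+x)$ at some point, where $\delta>0$. There $w_t\ge\Gamma w$. If $x>0$, then $w_x=\delta e^{\Gamma t}$ and $w_{xx}\le0$. If $x=0$, then $w_x\le\delta e^{\Gamma t}$ and the second-order term vanishes. In both cases $\Gamma w\le Cw$, which is false for large $\Gamma$. Now let $\delta\searrow0$.
\end{proof}

\subsection{The barriers}

\begin{lemma}\label{barrier}
Suppose that $c'\le2(n-1)c(1-c)$. Then \eqref{bar} is a supersolution in each of the following cases:
\begin{enumerate}
\item[(i)] $q\le1$, \ $q'\ge-4(n-2)cq$, \ and \ $\beta'\le-2(n-1)\beta+2(n-2)(1-q)$;
\item[(ii)] $\beta\equiv0$ \ and \ $q'\ge-2(n-2)cq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=x+\beta$ and $\xi=x/y\in[0,1]$, so that $\bar z=1-q\xi+c\xi y$. Then
\[
P[\lb]=\frac q{y^2}\left[(8\xi-4)\bar z-2n+2q\xi^2\right]-\frac{2(n-1)q\xi}y+2(n-1)\left[c^2-c+\frac{(1-2c)q}y+\frac{q^2}{y^2}\right].
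\]
Using $1-\xi=\beta/y$ and collecting terms, we find
\begin{equation}\label{ident}
\begin{split}
\lb_t-P[\lb]={}&\big[2(n-1)c(1-c)-c'\big]+\frac1y\Big[q'+cq\big(4(n-1)+4\xi-8\xi^2\big)\Big]\\
&+\frac q{y^2}\Big[-\beta'-2(n-1)\beta+(1-q)(2n+4-8\xi)+6q(1-\xi)^2\Big].
\end{split}
\end{equation}
On $[0,1]$ we have $4(n-1)+4\xi-8\xi^2\ge4(n-2)$ and $2n+4-8\xi\ge2(n-2)$. So in case (i) each bracket is nonnegative.

In case (ii), $\xi=1$ and the last two terms of \eqref{ident} add up to
\[
\frac1x\left[q'+4(n-2)cq-2(n-2)q\,\frac{q-1}x\right].
\]
This is nonnegative where $\bar z=1-q+cx>0$, because there $(q-1)/x<c$.
\end{proof}

\subsection{Decay of the curvature}

\begin{proposition}\label{decay}
Let $g(t)$, $t\in[t_0,\infty)$, be a flow with $u>0$ for $t>t_0$. Suppose that $z\ge c_0(x-x_0)$ at time $t_0$, where $0<c_0\le1$ and $x_0\ge0$. Then there are $C$ and $\tau_0$, depending only on $n$, $c_0$ and $x_0$, such that
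\[
|\Rm+K|\le Ce^{-2(n-1)(t-t_0)}\qquad\text{for }t\ge t_0+\tau_0 .
\]
Moreover, $g(t)$ converges to hyperbolic space.
\end{proposition}

\begin{proof}
Take $t_0=0$, and let $c$ solve \eqref{log} with $c(0)=c_0$. The hypothesis says that $\lambda\le-c_0+(1+c_0x_0)/x$ initially. Apply Lemma \ref{comp} to barrier (ii), with $q(0)=1+c_0x_0$ and $q'=-2(n-2)cq$. Since $c\ge c_0$, the function $q$ reaches $1$ at a time $t_1\le C$.

From then on use barrier (i), with $q(t_1)=1$, $\beta(t_1)=0$, and equality in both differential inequalities. As $1-c$ is integrable,
\[
q\le Ce^{-4(n-2)t}\le Ce^{-2(n-1)t},
\]
where we used $n\ge3$. Also $q\le e^{-4(n-2)c_0(t-t_1)}$, so the equation for $\beta$ gives $\beta\ge1/C$ for $t\ge t_1+1$. Therefore
\begin{equation}\label{lup}
\lambda+1\le1-c+q/\beta\le Ce^{-2(n-1)t}\qquad\text{for }t\ge t_1+1 .
\end{equation}

By Lemma \ref{curv}(c), $|D|\le C$ at time $t_1+2$. By \eqref{lup}, $V\le-2(n-1)+Ce^{-2(n-1)t}$. Equation \eqref{eqD} and Lemma \ref{mp} then give $|D|\le Ce^{-2(n-1)t}$ for $t\ge t_1+2$. The function $\sigma=2D+n(\lambda+1)$ obeys the same bound, from above by \eqref{lup} and from below by Lemma \ref{curv}(a). This proves the curvature estimate.

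The remaining step is standard. By Shi's estimates \cite{Shi}, all derivatives of the curvature are bounded for large $t$. The tensor $\Rm+K$ solves a homogeneous linear parabolic system whose coefficients involve only $g$ and $\Rm$. Interior estimates on unit time intervals therefore give $|\nabla^k(\Rm+K)|\le C_ke^{-2(n-1)t}$. Integrating \eqref{nrf} in time produces a limit $g_\infty$ satisfying \eqref{conv}. It has curvature $-1$, and it is complete because it is uniformly equivalent to $g(0)$.
\end{proof}

\section{Singular times}

\subsection{Necks cannot persist}
Define
\[
\chi=e^{2(n-1)t}\left(x+\frac{n-2}{n-1}\right),\qquad \chi_0(t)=\frac{n-2}{n-1}\,e^{2(n-1)t}.
\]
Thus $\chi=\chi_0$ at the origin and $\chi>\chi_0$ elsewhere. By \eqref{basic},
\begin{equation}\label{eqchi}
\chi_t=\chi_{ss}+(n-3)v\chi_s .
\end{equation}

\begin{lemma}\label{bump}
Let $M\in\bR$. Along a flow, the condition that $u\ge0$ on $\{\chi>M\}$ is preserved. In particular, if it holds initially, then $u\ge0$ everywhere as soon as $\chi_0(t)\ge M$.
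\end{lemma}

\begin{proof}
Suppose that the condition holds at $t_0$, but that at a later time $t_1$ there is an orbit with $u<0$ and $\chi=M'>M$. Then $M'>\chi_0(t_1)$. So on $[t_0,t_1]$ the function $\chi-M'$ is negative near the origin and positive near infinity. It changes sign exactly once at time $t_0$, and at least three times at time $t_1$. By \eqref{eqchi}, this contradicts Sturm's theorem.
\end{proof}

If $u\ge0$ everywhere at some time, then $u>0$ at all later times, by \eqref{equ} and the strong maximum principle.

\subsection{The metric at a singular time}

\begin{proposition}\label{sing}
Let $g(t)$ be a flow whose maximal interval of existence is $[t_0,T)$, with $T<\infty$.
\begin{enumerate}
\item[(a)] There is $\rho_*\ge0$ such that $g(t)$ converges locally smoothly on $\{\rho>\rho_*\}$ as $t\nearrow T$, and $\psi(\rho,T)\to0$ as $\rho\searrow\rho_*$. For each $\rho_1>\rho_*$, the curvature is bounded on $\{\rho\ge\rho_1\}\times[t_0,T]$.
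\item[(b)] Let $\rho_1>\rho_*$ satisfy $u(\rho_1,T)>0$. Then for every $t$ close to $T$, the function $u(\cdot,t)$ is negative somewhere in $\{\rho<\rho_1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{curv}(b) and \eqref{basic}, $|\partial_t\log(1+x)|\le C$. So $\log(1+x)$ converges uniformly as $t\nearrow T$. The limit is continuous, vanishes at the origin, and tends to infinity with $\rho$. Let $\rho_*$ be its largest zero. For $\rho_1>\rho_*$, the function $x$ has a positive lower bound on $\{\rho\ge\rho_1\}\times[t_0,T)$. Lemma \ref{curv}(b) bounds the curvature there, and Shi's local estimates give (a).

For (b), choose $t_1<T$ so that $u(\rho_1,\cdot)>0$ on $[t_1,T]$. Suppose that $u\ge0$ on the ball $U=\{\rho\le\rho_1\}$ at some time in $[t_1,T)$. By the strong maximum principle there is $t_2<T$ such that $u>0$ on $U\times[t_2,T)$.

By Lemma \ref{barrier}(i), $\lb=1/(x+\beta)$ with $\beta=\beta_0e^{-2(n-1)t}$ is a supersolution. The inequality $\lambda\le\lb$ is equivalent to $\beta\lambda\le z$. For small $\beta_0>0$ it therefore holds on $U\times\{t_2\}$ and on $\partial U\times[t_2,T]$. By Lemma \ref{comp}, $\lambda$ is bounded above on $U\times[t_2,T)$. Outside $U$ we have $\lambda\le1/x\le C$. By Lemma \ref{curv}(c) the curvature stays bounded as $t\nearrow T$, which contradicts the maximality of $T$.
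\end{proof}

Since $\psi(\cdot,T)$ vanishes at $\rho_*$ and is positive beyond it, there are orbits $\rho_c>\rho_*$ arbitrarily close to $\rho_*$ with $u(\rho_c,T)>0$. Near such an orbit the limit metric has the form $u^{-2}dr^2+r^2g_{\bS^{n-1}}$, with $r=\psi$. Extend $u$ inward to a smooth positive function of $r$ which equals $1$ near $r=0$. This produces a cap, so surgeries of arbitrarily small scale exist.

We identify the cap with $\{\rho\le\rho_c\}$. The new metric is complete, has bounded curvature, and has $\psi\to\infty$, so it starts a new flow. At a singular time, $g(T)$ will denote the metric after surgery. Two facts will be needed. First, Lemma \ref{bump} holds for flows with surgery, since its condition passes to the limit at $T$ and $u>0$ on the cap. Second, the zeros of $u$ are still isolated after surgery, by Sturm's theorem applied on compact subintervals of $(\rho_*,\infty)$.

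\subsection{Counting surgeries}

\begin{proposition}\label{count}
Suppose that $g_0$ has $\psi\to\infty$. A flow with surgery starting from $g_0$ has finitely many singular times in each bounded interval, and so is defined for all time. The total number of singular times is at most half the number of sign changes of $u(\cdot,0)$.
\end{proposition}

\begin{proof}
Fix $T_1$ and $M>\chi_0(T_1)$. For $t\le T_1$, let $N(t)$ be the supremum of those $k$ for which there are orbits $\rho_1<\dots<\rho_{2k}$ with
\begin{equation}\label{alt}
(-1)^iu(\rho_i,t)>0\quad\text{for all }i,\qquad \chi(\rho_{2k},t)<M .
\end{equation}
We put $N(t)=0$ if there are none. These conditions are open, so $N$ is lower semicontinuous between singular times.

Given $t$, let $\rho'$ be an orbit with $u(\rho',t)>0$ and $\chi(\rho',t)>M$, such that $\chi(\cdot,t)\ge M$ on $[\rho',\infty)$. The two strict inequalities persist for a short time. So does the third condition, by the maximum principle for \eqref{eqchi}. Sturm's theorem on $(0,\rho']$ now shows that, for $t'>t$ close to $t$, the number $N(t')$ is finite and
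\begin{equation}\label{Nbound}
2N(t')\le\#\{\text{sign changes of }u(\cdot,t)\text{ in }(0,\rho')\}.
\end{equation}
At $t=0$ we use this with any sufficiently distant $\rho'$ at which $u>0$.

For $t>0$ the zeros of $u$ are isolated. Hence $u>0$ on a punctured neighbourhood of $\sup\{\rho:\chi(\rho,t)<M\}$. Taking $\rho'$ just beyond this point makes the right-hand side of \eqref{Nbound} equal to $2N(t)$. Together with lower semicontinuity, this shows that $N$ is nonincreasing between singular times, for $t>0$.

Let $T\le T_1$ be a singular time, with surgery at $\rho_c$. Take orbits satisfying \eqref{alt} for $g(T)$, with $k=N(T)$. They all lie beyond $\rho_c$. Choose $\rho''\in(\rho_*,\rho_c]$ at which the limit metric before surgery has $u>0$ and $\chi<M$. For $t<T$ close to $T$, Proposition \ref{sing}(b) provides an orbit inside $\rho''$ with $u<0$. Placing this orbit and $\rho''$ at the front of the list shows that $N(t)\ge N(T)+1$.

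Thus $N$ drops at each singular time, and both assertions follow from \eqref{Nbound} at $t=0$.
\end{proof}

\section{Mean curvature at infinity}

\noindent If $g_0$ is only bi-Lipschitz hyperbolic, then $u$ may change sign arbitrarily far out. We show that the flow removes these oscillations in finite time.

\begin{proposition}\label{end}
Consider a flow with surgery starting from a bi-Lipschitz hyperbolic metric $g_0$. There is $v_0>0$ such that $\liminf_{\rho\to\infty}v(\rho,T)\ge v_0$ for all sufficiently large $T$.
\end{proposition}

\begin{proof}
Fix $T>0$. By Propositions \ref{sing} and \ref{count}, the flow is smooth and has bounded curvature on some exterior region for $t\in[0,T]$. We work in such a region, on which also $x\ge1$. Then $v^2=1/x-\lambda$ is bounded.

Let $h=\log\psi$, so that $h_s=v$. For $\rho_1\le\rho_2$, let $d=d(\rho_1,\rho_2,t)$ be the distance between the two orbits, and let subscripts $1,2$ denote evaluation on them. By \eqref{basic},
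\begin{align}
h_t&=h_{ss}+(n-1)(v^2-1)-(n-2)/x,\label{eqh}\\
d_t&=(n-1)(v_2-v_1)+I,\qquad I:=(n-1)\int_{\rho_1}^{\rho_2}(v^2-1)\,ds .\label{eqd}
\end{align}
For the hyperbolic metric $h_2-h_1\ge d$. So there are $a_0,b>0$ and $C_0\ge1$, depending only on $g_0$, such that near infinity at $t=0$ we have $|v|\le C_0$ and
\begin{equation}\label{growth}
h_2-h_1\ge\max\{a_0d-b,\,-C_0d\}.
\end{equation}

Let $c$ solve \eqref{log} with $c(0)=C_0^2$. By \eqref{eqv}, Lemma \ref{mp}(b) applies to $\pm v-\sqrt c$. After shrinking the exterior region, we may therefore assume that
\begin{equation}\label{Ibound}
-(n-1)d\le I\le\theta(t)d,\qquad\theta(t):=(n-1)(c(t)-1)+1/T .
\end{equation}

\emph{Step 1: a barrier for $h_2-h_1$.} Define the following constants, none of which depends on $T$:
\begin{gather*}
a_1=a_0\exp\left(-1-(n-1)\int_0^\infty(c-1)\,dt\right),\qquad L=\frac{4b}{a_1},\\
k=\max\left\{2(n-1)L,\ \frac{a_0+C_0}b\right\},\qquad \nu=k^2e^{-2kL}.
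\end{gather*}
Let $p(t)=2be^{-\nu t}$, and let $a(t)$ solve $a'=-\theta a-\nu p/L$ with $a(0)=a_0$. On $[0,T]$ we have $a\ge a_1-2b/L=a_1/2$. Set
\[
F(d,t)=a(t)d-p(t)\left(1-e^{-kd}\right).
\]
If $kd\ge1$, then $F(d,0)\le a_0d-b$. If $kd\le1$, then $F(d,0)\le(a_0-bk)d\le-C_0d$. By \eqref{growth}, $h_2-h_1\ge F$ at $t=0$.

Write $\tau=d/(2L)$. Using \eqref{Ibound} and $k\ge2(n-1)L$, we get
\begin{equation}\label{Fsub}
\begin{split}
F_t+IF_d-2F_{dd}&\le(a'+\theta a)d+\nu p+pke^{-kd}\big((n-1)d-2k\big)\\
&\le\nu p\left[1-2\tau+e^{2kL(1-\tau)}(\tau-2)\right]\le0 .
\end{split}
\end{equation}
For the last inequality, the bracket is at most $-1-\tau$ when $\tau\le1$, and at most $1-\tau$ when $\tau\ge1$.

\emph{Step 2: comparison.} Given $\epsilon>0$, choose $\rho_0$ in our region so that $(n-2)/x\le\epsilon$ on $\{\rho\ge\rho_0\}\times[0,T]$. For $\rho_0\le\rho_1\le\rho_2$, set
\[
Z=h_2-h_1-F(d,t)+\Pi,\qquad \Pi=e^{\Gamma t}\left[\epsilon(1+d^2)+\frac\Theta{x_1}+\delta x_1\right],
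\]
where $\Gamma,\Theta,\delta>0$. We have $h_2-h_1-F\ge-Cd$. Hence $Z>0$ outside a compact set, and $Z>0$ at $\rho_1=\rho_0$ if $\Theta$ is large, independently of $\delta$. Also $Z>0$ when $t=0$ and when $\rho_1=\rho_2$.

By the curvature bound, the first and second derivatives of $\Pi$ with respect to the arclengths $s_1,s_2$ are $O(\Pi)$, and $\Pi_t=\Gamma\Pi+O(\Pi)$. The implied constants do not depend on $\epsilon,\Gamma,\Theta,\delta$.

Suppose that $Z$ has a first zero. It is an interior spatial minimum, so there
\[
v_1=F_d+O(\Pi),\qquad v_2=F_d+O(\Pi),\qquad (h_{ss})_2-(h_{ss})_1\ge2F_{dd}-C\Pi .
\]
In particular $v_2-v_1$ and $v_2^2-v_1^2$ are $O(\Pi)$. Also $(n-2)/x_2\le\Pi$, and $F_d$ is bounded. Equations \eqref{eqh}, \eqref{eqd} and \eqref{Fsub} give
\[
0\ge Z_t\ge2F_{dd}-F_t-IF_d+(\Gamma-C)\Pi\ge(\Gamma-C)\Pi .
\]
This is impossible if we fix $\Gamma>C$. So $Z>0$.

\emph{Step 3: conclusion.} At time $T$, first let $\delta\searrow0$, then let $\rho_1\to\infty$ with $d$ fixed, and then let $\epsilon\searrow0$. This gives $\liminf_{\rho_1\to\infty}(h_2-h_1)\ge F(d,T)$. Since $v_s=-\kappa-v^2$ is bounded, $h_2-h_1\le v_1d+Cd^2$. Dividing by $d$ and letting $d\searrow0$, we obtain
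\[
\liminf_{\rho\to\infty}v(\rho,T)\ge F_d(0,T)\ge\frac{a_1}2-2bke^{-\nu T}.
\]
The right-hand side exceeds $v_0:=a_1/4$ for large $T$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thmB}}

\begin{proof}[Proof of (a)]
The flow with surgery is defined for all time by Proposition \ref{count}. By Proposition \ref{end}, at some time $u>0$ outside a compact set, and hence on $\{\chi>M\}$ for some $M$. By Lemma \ref{bump} there is then a time $t_0$ from which $u\ge0$ everywhere. By Proposition \ref{sing}(b) there are no singular times after $t_0$, so there are finitely many in all, and $u>0$ for $t>t_0$.

Increase $t_0$ if necessary so that Proposition \ref{end} applies at $t_0$. Then, for some $c_0\in(0,1]$, we have $z\ge c_0x$ outside a compact set at that time. Hence $z\ge c_0(x-x_0)$ everywhere for some $x_0$, and Proposition \ref{decay} gives convergence.
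\end{proof}

\begin{proof}[Proof of (b)]
Let $T$ be a singular time. Choose $\rho_1>\rho_*$ with $u(\rho_1,T)>0$ and $\psi(\rho_1,T)$ as small as we please. For $t$ close to $T$, Proposition \ref{sing}(b) gives $\rho_0<\rho_1$ with $u(\rho_0,t)<0$. The minimum of $\psi(\cdot,t)$ on $[\rho_0,\rho_1]$ is attained in the interior. It is a neck of radius less than $\psi(\rho_1,t)$.
\end{proof}

\begin{proof}[Proof of (c)]
We adapt the method of \cite{AK}, which is used for asymptotically flat data in \cite{DG}. It is based on the quantity
\[
A=-xD=1+\psi^2(\log\psi)_{ss}.
\]
To define $g_0$, shift the arclength so that the origin is at $s=-4$. On $(-4,0)$, round off the corner of the concave function $\min\{\log(s+4),\log(\frac12\sinh|s|)\}$ to get a smooth concave function $\log\psi_0$. We may arrange that $\psi_0=s+4$ near $s=-4$ and $\psi_0=\frac12|\sinh s|$ on $[-1,0)$. Extend $\psi_0$ to $s\ge0$ by the latter formula. Away from $s=0$, the quantity $A$ for $\psi_0$ is bounded and at most $1$.

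Let $\zeta\ge0$ be a smooth function supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Define $g_0$ by $\psi^2=\psi_0^2+\epsilon^2\zeta$. This metric is smoothly conformally compact and asymptotically hyperbolic. On $[-\frac12,\frac12]$,
\[
A=\frac34+\frac12\cdot\frac{\epsilon^2\cosh^2s}{\epsilon^2+\frac14\sinh^2s}\in\left[\frac34,\frac54\right]\qquad\text{if }\epsilon\le\frac12 .
\]
Elsewhere $A$ converges uniformly as $\epsilon\searrow0$ to its value for $\psi_0$. So for small $\epsilon$ we have $-A_0\le A\le\frac54$, with $A_0>0$ independent of $\epsilon$. These bounds are preserved by the flow, by \eqref{super} and Lemma \ref{mp}.

Put $\Lambda=(n-1+A_0)/(n-1-\frac54)>1$ and
\[
J(t)=e^{2(n-1)t}\sup_{\rho_1\le\rho_2}\big(x(\rho_1,t)-\Lambda x(\rho_2,t)\big).
\]
Since $x=\epsilon^2$ at $s=0$, we can fix $\epsilon$ so that $J(0)>0$. Choose $m$ so that initially $u\ge0$ wherever $\psi>m$, and suppose that the flow is immortal.

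By Lemma \ref{bump}, any pair which contributes a positive value to $J(t)$ lies in $\{\psi\le m\}$. So while $J>0$, the supremum is attained at two critical points of $\psi$ with $0<\rho_1<\rho_2$. At a critical point $\psi\psi_{ss}=A-1$, and \eqref{basic} gives
\[
\partial_t\big(e^{2(n-1)t}x\big)=2e^{2(n-1)t}\big(A-(n-1)\big).
\]
By the choice of $\Lambda$, the time derivative at a maximizing pair is nonnegative. Hence $J$ is nondecreasing, and so is positive for all time. But Lemma \ref{bump} shows that eventually $u\ge0$ everywhere, and then $J\le0$. This contradiction shows that the flow becomes singular.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}
By Lemma \ref{bump} with $M=\chi_0(0)$, the condition $u\ge0$ is preserved. By Proposition \ref{sing}(b), there is no singular time. If $g_0$ is bi-Lipschitz hyperbolic, the flow converges by Theorem \ref{thmB}(a).

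Conversely, suppose only that $\sup|\Rm+K|\to0$. Then $\lambda\le-\frac12$ at some time $t$, so $g(t)$ is bi-Lipschitz hyperbolic by Remark \ref{rem}. The curvature is bounded on $[0,t]$, so $g_0$ is uniformly equivalent to $g(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

\begin{proof}
Part (a) is contained in Proposition \ref{count}. For (b), apply Lemma \ref{bump} with $M=m^2+\frac{n-2}{n-1}$. Since $\chi_0(T_*)=M$, we have $u\ge0$ everywhere for $t\ge T_*$. Proposition \ref{sing}(b) then excludes singular times after $T_*$.

For (c), the same application of Lemma \ref{bump} shows that $u\ge0$ on $\{\psi>m\}$ at all times. In the interior of each smooth time interval, $u>0$ on this set, by the strong maximum principle and the fact that the zeros of $u$ are isolated. By Lemma \ref{barrier}(ii), the time-independent function
\[
\lb=-c_0+\frac{1+c_0m^2}x,\qquad\text{for which}\quad\bar z=c_0(x-m^2),
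\]
is a supersolution. So Lemma \ref{comp} shows that $z\ge c_0(x-m^2)$ is preserved between singular times. Surgery preserves it too, since the caps lie in $\{\psi\le m\}$. Now apply Proposition \ref{decay} with $t_0=T_*$ and $x_0=m^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}

\begin{proof}
Let $Q=(\sigma^2+D^2)^{1/2}$ and $W=(1+x)^{-\mu/2}$. By \eqref{eqD} and \eqref{eqs}, wherever $Q>0$,
\begin{equation}\label{eqQ}
\Box Q\le\big(-2(n-1)+C(n)Q\big)Q .
\end{equation}
Using \eqref{eqx} and $z=1+x-x(\lambda+1)$, we find
\begin{equation}\label{eqW}
\Box W=\left(\mu(n-1-\mu)+\frac{\mu(\mu+1)}{1+x}+O(Q)\right)W .
\end{equation}
On any bounded time interval the curvature is bounded on an exterior region, and there Lemma \ref{mp} gives $Q\le CW$. In particular, $Q\le CW$ on $\bR^n$ at some time $t_0$ after the last surgery.

For $t\ge t_0$ we have $Q\le Ce^{-2(n-1)t}$ by Theorem \ref{thmB}. The error terms in \eqref{eqQ} and \eqref{eqW} are thus integrable in time, and Lemma \ref{mp} gives $Q\le Ce^{-\gamma t}W$. Integrating \eqref{nrf} from $t$ to $\infty$ gives the same bound for $|g(t)-g_\infty|$. This proves \eqref{weighted}.

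For sharpness, define $g_0=(1-r^2\lambda)^{-1}dr^2+r^2g_{\bS^{n-1}}$ with $\lambda=-1-(1+r^2)^{-\mu/2}$. Its flow is immortal by Theorem \ref{thmA}. If $\mu=0$, then $g(t)$ has constant curvature $-c(t)$ with $c(0)=2$, and $c-1\sim\frac12e^{-2(n-1)t}$.

If $\mu>0$, let $w=\sigma/W$. This function is bounded on bounded time intervals, and at $t=0$ it tends to $\mu-n$ at infinity. By \eqref{eqs}, \eqref{eqW} and $Q\le CW$,
\[
\Box w=2\langle\nabla\log W,\nabla w\rangle-\gamma w+o(1)\qquad\text{as }\rho\to\infty .
\]
Apply Lemma \ref{mp}(b) to $\pm(w-(\mu-n)e^{-\gamma t})$. It shows that $\sigma/W\to(\mu-n)e^{-\gamma t}$ at infinity for every $t$. Since $\mu\ne n$, the exponent in \eqref{weighted} cannot be increased.
\end{proof}

\end{document}
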